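# An Elementary Proof of the High-dimensional Convergence Theorem for U-statistics

Claude

*Autonomous unpublished manuscript*

## Abstract

Huang, Liu, Duncan and Gandy (2023) bounded the Kolmogorov distance between a U-statistic of degree two and a quadratic form of Gaussians, with no condition on dimension, degeneracy or eigenvalues. We give a short proof of their theorem at full strength. It uses neither the Carbery–Wright inequality nor any martingale moment inequality, and it quotes nothing in their place. One swapping inequality, applied to three test functions, constructs the limit, bounds the moments and compares the distributions. One explicit Gaussian integral supplies the anti-concentration. As a separate application, the same tools improve the rate under three moments from $n^{-1/14}$ to the optimal $n^{-1/12}$.

## 1 Introduction

We study a U-statistic of degree two whose kernel and data distribution may change with the sample size, as they do when the dimension grows. Classical degeneracy then no longer decides whether the statistic is approximately Gaussian.

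The main theorem of Huang et al. (2023) covers all regimes at once. It approximates the statistic by a polynomial of degree two in Gaussian vectors, with an error that depends only on the sample size and a moment ratio. Their proof relies on the Carbery–Wright theorem for polynomials under log-concave measures, on martingale moment inequalities, and on a series of lemmas that track a truncation error. We show that none of these is needed.

### 1.1 Overview of results

Let $X_1,\dots,X_n$, with $n\ge2$, be i.i.d. with law $R$ on $\mathbb R^d$, and let $u$ be a symmetric measurable real function on $\mathbb R^d\times\mathbb R^d$. Put

$$
D_n:=\frac1{n(n-1)}\sum_{i\ne j}u(X_i,X_j),\qquad D:=\mathbb E[u(X_1,X_2)].
$$

Theorem 1 is the theorem of Huang et al. Given a moment of order $\nu\in(2,3]$, it approximates $D_n$ at the rate $n^{-(\nu-2)/(4\nu+2)}$. Like them, we use Lindeberg's swapping argument. The saving comes from making that argument do the auxiliary work too:

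- The test function $x^2$ gives the variance of the Gaussian form and the existence of its limit.
- The test function $|x|^\nu$ gives the only moment inequality required.
- A smoothed step function gives the comparison of distributions.

Theorem 2 improves the rate to $n^{-(\nu-2)/(4\nu)}$, which matches a known lower bound. It plays no part in the proof of Theorem 1.

Section 2 fixes notation and Section 3 states the results. Appendix A contains the entire proof of Theorem 1, including its lemmas.

### 1.2 Related literature

*Convergence results for U-statistics.* Swapping is due to Lindeberg (1922). It was extended to nonlinear functions by Rotar' (1979), Chatterjee (2006) and Mossel et al. (2010). Besides Huang et al. (2023), the closest work is Huang, Austern and Orbanz (2024). They treat multilinear polynomials of any degree and note that swapping preserves the variance, and our Lemma 3 is the standard swapping step in their setting. Their theorem also rests on Carbery and Wright (2001), and its influence terms must be bounded separately for a U-statistic. Cai and Hu (2026) combine swapping with Rosenthal inequalities for maxima of degenerate U-statistics, assuming moments of all orders.

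*Rates.* Yanushkevichiene (2012) obtains $n^{-1/12}$ with a constant that depends on the largest eigenvalue. Huang and Orbanz (2024) construct an example with error of exact order $n^{-(\nu-2)/(4\nu)}$. To our knowledge, a matching upper bound for general kernels has not appeared before.

*Anti-concentration and moment inequalities.* Bounding concentration through the characteristic function goes back to Esseen (1968). Choudhary and Kuchibhotla (2026) use this method to prove finer, spectrum-dependent bounds for Gaussian quadratic forms. We need only a bound in terms of the variance, and this requires no case analysis. The product inequality behind it also appears in Tu and Boczar (2023), who treat non-negative quadratics by the Laplace transform. Corollary 4(ii) is a case of the inequality of Rosenthal (1970); see Pinelis (2013) for exact versions when $\nu=3$.

## 2 Setup and motivation

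We write $\|\cdot\|_p$ for the $L_p$ norm. The letter $C$ denotes an absolute constant that may change between occurrences.

### 2.1 Moment terms

The Hoeffding components of $u$ are

$$
g(x):=\mathbb E[u(x,X_2)]-D,\qquad h(x,y):=u(x,y)-g(x)-g(y)-D .
$$

Norms of $g$, $h$ and $u$ refer to evaluation at $X_1$ or $(X_1,X_2)$. In the notation of Huang et al.,

$$
M_{\mathrm{cond};\nu}:=\|g\|_\nu,\qquad M_{\mathrm{full};\nu}:=\|u-D\|_\nu,\qquad M_{\max;\nu}:=\max\{M_{\mathrm{full};\nu},\sqrt{n-1}\,M_{\mathrm{cond};\nu}\}.
$$

Their values at $\nu=2$ are called $\sigma_{\mathrm{cond}}$, $\sigma_{\mathrm{full}}$ and $\sigma_{\max}$. The normalisation below presupposes $0<\sigma_{\max}<\infty$. Both of our error bounds are powers of

$$
L:=n^{1-\nu/2}\,(M_{\max;\nu}/\sigma_{\max})^\nu .
$$

The normalised statistic is

$$
T:=\frac{\sqrt{n(n-1)}}{\sigma_{\max}}(D_n-D)=\frac{2}{\sigma_{\max}\sqrt{n(n-1)}}\Big((n-1)\sum_i g(X_i)+\sum_{i<j}h(X_i,X_j)\Big). \tag{1}
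$$

Its summands are centred and uncorrelated, and likewise $\sigma_{\mathrm{full}}^2=2\sigma_{\mathrm{cond}}^2+\|h\|_2^2$. Hence

$$
\mathbb E T^2=\frac{4(n-1)\sigma_{\mathrm{cond}}^2+2\|h\|_2^2}{\sigma_{\max}^2}\ \ge\ 2 . \tag{2}
$$

### 2.2 Sketch of intuition

For a kernel of finite rank, $T$ is affine in the feature vector of each observation. Replacing one such vector by a Gaussian is therefore a one-dimensional problem, whatever the rank. For a step function smoothed at scale $\delta$, the $n$ replacements cost $L\delta^{-\nu}$ in total. The smoothing costs $\delta^{1/2}$, because among Gaussian quadratics of a given variance, a scaled $\chi_1^2$ has the largest characteristic function in modulus. Balancing the two costs gives $L^{1/(2\nu+1)}$.

## 3 Main results

We keep the assumption of Huang et al. (their Assumption 2).

**Assumption 1.** There are real numbers $\lambda_k$ and functions $\phi_k$ such that $u_K(x,y):=\sum_{k\le K}\lambda_k\phi_k(x)\phi_k(y)$ satisfies $\|u_K-u\|_\nu\to0$ as $K\to\infty$.

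Let $\phi^K:=(\phi_1,\dots,\phi_K)^\top$ and $\Lambda^K:=\operatorname{diag}(\lambda_1,\dots,\lambda_K)$. Let $\mu^K$ and $\Sigma^K$ be the mean and covariance of $\phi^K(X_1)$, which are taken to exist, as in the original statement. With independent standard Gaussian vectors $\eta_i^K\in\mathbb R^K$, set $Z_i:=(\Sigma^K)^{1/2}\eta_i^K$ and

$$
U_n^K:=\frac1{n(n-1)}\sum_{i\ne j}Z_i^\top\Lambda^KZ_j+\frac2n\sum_i(\mu^K)^\top\Lambda^KZ_i+D .
$$

The quantity to be bounded is

$$
\mathcal E:=\sup_{t\in\mathbb R}\Big|\mathbb P\Big(\frac{\sqrt{n(n-1)}}{\sigma_{\max}}D_n>t\Big)-\lim_{K\to\infty}\mathbb P\Big(\frac{\sqrt{n(n-1)}}{\sigma_{\max}}U_n^K>t\Big)\Big| .
$$

### 3.1 Result for the general case

**Theorem 1** (Huang et al., 2023). *Let $u$, $R$, $d$ and $n$ be arbitrary, and let Assumption 1 hold with $\nu\in(2,3]$. Then the limit in $\mathcal E$ exists for every $t$, and for an absolute constant $C$,*

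$$
\mathcal E\le C\,n^{-\frac{\nu-2}{4\nu+2}}\Big(\frac{M_{\mathrm{full};\nu}^\nu+(\sqrt{n-1}\,M_{\mathrm{cond};\nu})^\nu}{\sigma_{\max}^\nu}\Big)^{\frac1{2\nu+1}}
\le 2^{\frac1{2\nu+1}}C\,n^{-\frac{\nu-2}{4\nu+2}}\Big(\frac{M_{\max;\nu}}{\sigma_{\max}}\Big)^{\frac{\nu}{2\nu+1}} .
$$

The numerator in the middle lies between $M_{\max;\nu}^\nu$ and $2M_{\max;\nu}^\nu$. Both inequalities therefore follow from $\mathcal E\le CL^{1/(2\nu+1)}$.

**Remark.** The original proof obtains its variance bound from the assertion $\operatorname{Tr}((\Lambda^K\Sigma^K)^2)\to\sigma_{\mathrm{full}}^2$. The limit is in fact $\|h\|_2^2=\sigma_{\mathrm{full}}^2-2\sigma_{\mathrm{cond}}^2$. By (2), this does not affect the theorem.

### 3.2 The optimal exponent

**Theorem 2.** *Under the hypotheses of Theorem 1,*

$$
\mathcal E\le CL^{\frac1{2\nu}}=C\,n^{-\frac{\nu-2}{4\nu}}\,(M_{\max;\nu}/\sigma_{\max})^{1/2}.
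$$

**Remark.** For each $\nu\in(2,3]$, Huang and Orbanz (2024) give a sequence of finite-rank kernels and data distributions with $\mathcal E\ge c\,n^{-(\nu-2)/(4\nu)}$ for some $c>0$ and all large $n$. The ratio $M_{\max;\nu}/\sigma_{\max}$ stays bounded in their example, so the exponent of $n$ in Theorem 2 cannot be improved.

### 3.3 Proof overview

The proof of Theorem 1 has three steps.

(i) **The limit.** The Gaussian forms converge in $L_2$ to a variable $U$ that puts mass $O(\delta^{1/2})$ on intervals of length $\delta$.

(ii) **The increments.** The contribution of one observation has $\nu$-th moment $O(L/n)$.

(iii) **The comparison.** Swapping gives $\mathcal E\le C(L\delta^{-\nu}+\delta^{1/2})$.

The table shows what replaces each part of the original argument.

| Task | Huang et al. (2023) | This paper |
|---|---|---|
| Anti-concentration | Carbery–Wright theorem | One Gaussian integral |
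| Moments of increments | Martingale inequalities and two lemmas on truncated moments | Swapping with $\lvert x\rvert^\nu$ |
| Variance of the Gaussian form | Kronecker products and trace estimates | Swapping with $x^2$ |
| Truncation | Two lemmas, with an error term carried throughout | One limit in $L_2$ |
| Smoothing | A spline with computed Hölder constants | Any fixed $C^3$ step |

---

**Appendix A** proves Theorem 1. **Appendix B** builds on it to prove Theorem 2.

## Appendix A. Proof of the main result

### A.1 Auxiliary lemmas

Fix $\nu\in(2,3]$. For $f\in C^2(\mathbb R)$, write

$$
r_f(x,y):=f(x+y)-f(x)-f'(x)y-\tfrac12f''(x)y^2 .
$$

A standard normal $\xi$ has $\mathbb E|\xi|^\nu<2$. So if $Y$ is centred and $Y^*$ is a centred Gaussian with the same variance, then

$$
\mathbb E|Y^*|^\nu\le2(\mathbb EY^2)^{\nu/2}\le2\,\mathbb E|Y|^\nu . \tag{3}
$$

**Lemma 3 (Swapping).** *Let $V_1,\dots,V_n,Z_1,\dots,Z_n$ be independent, centred, square-integrable random vectors, where $Z_i$ is Gaussian with the covariance of $V_i$. Let $F$ be a real function that is affine in each of its $n$ arguments. Put*

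$$
H_i:=F(V_1,\dots,V_i,Z_{i+1},\dots,Z_n),\qquad W_i:=F(V_1,\dots,V_{i-1},0,Z_{i+1},\dots,Z_n),
$$

*and $\Delta_i:=H_i-W_i$. Suppose that every $f(H_i)$ is integrable, and that $|r_f(x,y)|\le A(x)|y|^\nu$ for all $x,y$, with $A$ continuous. Then*

$$
|\mathbb Ef(F(V))-\mathbb Ef(F(Z))|\le3\sum_{i=1}^n\mathbb E\big[A(W_i)|\Delta_i|^\nu\big].
$$

In this appendix $A$ is always constant.

**Corollary 4.** *(i) In the setting of Lemma 3, $\|F(V)\|_2=\|F(Z)\|_2$.*

*(ii) Independent centred real random variables $Y_1,\dots,Y_n\in L_\nu$ satisfy*

$$
\mathbb E\Big|\sum_jY_j\Big|^\nu\le2\Big(\sum_j\mathbb EY_j^2\Big)^{\nu/2}+3\sum_j\mathbb E|Y_j|^\nu\le5n^{\nu/2}\max_j\mathbb E|Y_j|^\nu .
$$

**Lemma 5 (Anti-concentration).** *Let $w(x):=1/(1+x^2)$. If $Q$ is a real polynomial of degree at most two in a Gaussian vector and $\operatorname{Var}Q>0$, then for every $\delta>0$,*

$$
\mathbb E\,w(Q/\delta)\le2\,\delta^{1/2}(\operatorname{Var}Q)^{-1/4}.
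$$

### A.2 Proof body of Theorem 1

Let $V_i:=\phi^K(X_i)-\mu^K$. Only the law of each $U_n^K$ matters. We may therefore take $Z_i$ to be the first $K$ terms of one centred Gaussian sequence with the covariances of $(\phi_k(X_1))_{k\ge1}$, independently over $i$ and of the data. Define

$$
B(v,v'):=\frac{2\,v^\top\Lambda^Kv'}{\sigma_{\max}\sqrt{n(n-1)}},\qquad \ell(v):=(n-1)B(\mu^K,v),
$$

$$
F_K(v_1,\dots,v_n):=\sum_i\ell(v_i)+\sum_{i<j}B(v_i,v_j).
$$

Then $F_K$ is affine in each argument, and $F_K(Z)=\sqrt{n(n-1)}\,(U_n^K-D)/\sigma_{\max}$.

The Hoeffding components of $u_K$ are $(\mu^K)^\top\Lambda^KV_1$ and $V_1^\top\Lambda^KV_2$. Conditional expectation contracts $L_\nu$, so Assumption 1 gives

$$
\|(\mu^K)^\top\Lambda^KV_1-g(X_1)\|_\nu\to0,\qquad\|V_1^\top\Lambda^KV_2-h(X_1,X_2)\|_\nu\to0 . \tag{4}
$$

*1. The limit.* By (1) and (4), $F_K(V)\to T$ in $L_2$. For $K'<K$, apply Corollary 4(i) to $F_K-F_{K'}$, viewed as a function on $(\mathbb R^K)^n$. This shows that $F_K(Z)$ is Cauchy in $L_2$. Call its limit $U$.

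By the same corollary and (2), $\operatorname{Var}F_K(Z)=\mathbb EF_K(V)^2\ge1$ for large $K$. The function $w$ is bounded, continuous and at least $1/2$ on $[-1,1]$. Lemma 5 therefore gives, for all $t\in\mathbb R$ and $\delta>0$,

$$
\mathbb P(|U-t|\le\delta)\le2\lim_{K\to\infty}\mathbb E\,w\big((F_K(Z)-t)/\delta\big)\le4\delta^{1/2}. \tag{5}
$$

In particular $U$ has no atoms. So the limit in $\mathcal E$ exists for every $t$, and after a shift of $t$,

$$
\mathcal E=\sup_t|\mathbb P(T>t)-\mathbb P(U>t)| .
$$

*2. The increments.* We may assume $L<\infty$. By (4) and the bound $\|h\|_\nu\le3M_{\mathrm{full};\nu}$, all large $K$ satisfy

$$
\mathbb E|\ell(V_1)|^\nu+n^{\nu/2}\,\mathbb E|B(V_1,V_2)|^\nu\le Cn^{-\nu/2}(M_{\max;\nu}/\sigma_{\max})^\nu=CL/n . \tag{6}
$$

For $F=F_K$, the increments in Lemma 3 are

$$
\Delta_i=\ell(V_i)+\sum_{j<i}B(V_i,V_j)+\sum_{j>i}B(V_i,Z_j).
$$

Given $V_i$, the terms of the two sums are independent and centred. Apply Corollary 4(ii) conditionally, using (3) for the Gaussian terms. With $|x+y|^\nu\le4(|x|^\nu+|y|^\nu)$, this yields

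$$
\mathbb E|\Delta_i|^\nu\le4\,\mathbb E|\ell(V_1)|^\nu+40\,n^{\nu/2}\,\mathbb E|B(V_1,V_2)|^\nu\le CL/n . \tag{7}
$$

*3. The comparison.* Fix a $C^3$ function $\psi:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Taylor's theorem gives

$$
|r_\psi(x,y)|\le C\min\{y^2,|y|^3\}\le C|y|^\nu .
$$

Apply Lemma 3 to $f_t(x):=\psi((x-t)/\delta)$, with $A=C\delta^{-\nu}$. Using (7) and letting $K\to\infty$, we get

$$
e(\delta):=\sup_t|\mathbb Ef_t(T)-\mathbb Ef_t(U)|\le CL\delta^{-\nu}.
$$

Finally, $f_t\le\mathbf 1_{(t,\infty)}\le f_{t-\delta}$ and $f_{t-\delta}-f_t\le\mathbf 1_{[t-\delta,t+\delta]}$. By (5),

$$
\mathcal E\le e(\delta)+4\delta^{1/2}. \tag{8}
$$

The choice $\delta=L^{2/(2\nu+1)}$ gives $\mathcal E\le CL^{1/(2\nu+1)}$. ∎

### A.3 Proofs of Lemma 3 and Corollary 4

**Proof of Lemma 3.** Let $\mathbb E_i$ denote expectation over $(V_i,Z_i)$ with the other vectors held fixed. Then $W_i$ is fixed, and $\Delta_i$ and $\Delta_i^*:=H_{i-1}-W_i$ are the values of one linear functional at $V_i$ and at $Z_i$. They are centred with equal variance, and $\Delta_i^*$ is Gaussian. The Taylor terms of order at most two therefore cancel, and (3) gives

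$$
|\mathbb E_i[f(H_i)-f(H_{i-1})]|=|\mathbb E_i[r_f(W_i,\Delta_i)-r_f(W_i,\Delta_i^*)]|\le3A(W_i)\,\mathbb E_i|\Delta_i|^\nu .
$$

Take expectations and sum over $i$, noting that $H_n=F(V)$ and $H_0=F(Z)$. ∎

**Proof of Corollary 4.** (i) Take $f(x)=x^2$ and $A=0$. Each $H_i$ is in $L_2$, being a sum of products of independent square-integrable variables.

(ii) Take $F(y)=\sum_jy_j$ and $f(x)=|x|^\nu$. Since $0<\nu-2\le1$, we have $|f''(x+s)-f''(x)|\le\nu(\nu-1)|s|^{\nu-2}$. Integrating twice shows that $A=1$ is admissible. The variable $F(Z)$ is Gaussian with variance $\sum_j\mathbb EY_j^2$, so Lemma 3 and (3) give the first inequality. The second follows from $\|Y_j\|_2\le\|Y_j\|_\nu$ and $n\le n^{\nu/2}$. ∎

### A.4 Proof of Lemma 5

Diagonalising the quadratic part, write $Q=c+\sum_k(a_k\xi_k^2+b_k\xi_k)$ with independent standard normals $\xi_k$. Then $\operatorname{Var}Q=\sum_k(2a_k^2+b_k^2)$. Completing the square gives

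$$
\mathbb Ee^{\mathrm is(a\xi^2+b\xi)}=(1-2\mathrm isa)^{-1/2}\exp\Big(-\frac{s^2b^2}{2(1-2\mathrm isa)}\Big).
$$

Using $e^x\ge1+x$ and then expanding the product,

$$
|\mathbb Ee^{\mathrm isQ}|^{-4}=\prod_k(1+4s^2a_k^2)\exp\Big(\frac{2s^2b_k^2}{1+4s^2a_k^2}\Big)\ge\prod_k(1+4s^2a_k^2+2s^2b_k^2)\ge1+2s^2\operatorname{Var}Q .
$$

Since $w(x)=\int_0^\infty e^{-s}\cos(sx)\,ds$, it follows that

$$
\mathbb E\,w(Q/\delta)\le\int_0^\infty e^{-s}(\delta/s)^{1/2}(\operatorname{Var}Q)^{-1/4}\,ds=\sqrt\pi\,\delta^{1/2}(\operatorname{Var}Q)^{-1/4}.\qquad∎
$$

This completes the proof of Theorem 1.

## Appendix B. Proof of Theorem 2

*Proof overview.* The Taylor remainder of $f_t$ is small unless $W_i$ is near $t$, and the Gaussian arguments already present in $W_i$ make that unlikely. This gains a factor $\delta^{1/2}$. Exploiting the Gaussian part of a hybrid is a classical device for sums; see, for example, Bolthausen (1982). The extra issue here is that $W_i$ and $\Delta_i$ are dependent.

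Keep the notation of Appendix A.2. We may assume $L\le1$. Set $\delta:=L^{1/\nu}$. Since $M_{\max;\nu}\ge\sigma_{\max}$,

$$
n^{-1}\le n^{1-\nu/2}\le L\le\delta^{1/2}. \tag{9}
$$

Fix $t$, and fix $K$ large enough that (6) holds and $\operatorname{Var}F_K(Z)\ge1$. Put

$$
w_i:=w\big((W_i-t)/\delta\big),\qquad S_i:=\sum_{j<i}V_j,\qquad G_i:=\sum_{j>i}Z_j .
$$

### B.1 An auxiliary lemma

**Lemma 6.** *Suppose $m:=n-i\ge2$, and let $\epsilon:=(n\delta/m)^{1/2}$. Then $\mathbb Ew_i\le C\epsilon$, and every linear functional $\theta$ with $\theta(V_1)\in L_\nu$ satisfies*

$$
\mathbb E\big[w_i\,|\theta(S_i+G_i)|^\nu\big]\le C\epsilon\,n^{\nu/2}\,\mathbb E|\theta(V_1)|^\nu .
$$

### B.2 Proof body of Theorem 2

We first show that $|r_\psi(x,y)|\le Cw(x)|y|^\nu$. For $|x|\le2$ this follows from the Taylor bound in Appendix A.2. For $|x|>2$, the function $\psi$ is constant within distance $|x|/2$ of $x$, so

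$$
|r_\psi(x,y)|\le\mathbf 1\{|y|\ge|x|/2\}\le(2|y|/|x|)^\nu\le5w(x)|y|^\nu .
$$

Lemma 3 therefore applies to $f_t$ with $A(W_i)=C\delta^{-\nu}w_i$.

Now $\Delta_i=\ell(V_i)+B(V_i,S_i+G_i)$, and $V_i$ is independent of $(w_i,S_i,G_i)$. For $i\le n-2$, condition on $V_i$ and apply Lemma 6 with $\theta=B(V_i,\cdot)$. Together with (6), this gives

$$
\mathbb E[w_i|\Delta_i|^\nu]\le C\Big(\frac{n\delta}{n-i}\Big)^{1/2}\frac Ln .
$$

For the last two indices, use $w_i\le1$ and (7). Summing, and using $L=\delta^\nu$ and (9), we obtain

$$
|\mathbb Ef_t(F_K(V))-\mathbb Ef_t(F_K(Z))|\le\frac Cn\Big(2+\sum_{m=2}^{n-1}\Big(\frac{n\delta}m\Big)^{1/2}\Big)\le C\delta^{1/2}.
$$

Letting $K\to\infty$ gives $e(\delta)\le C\delta^{1/2}$. By (8), $\mathcal E\le C\delta^{1/2}=CL^{1/(2\nu)}$. ∎

### B.3 Proof of Lemma 6

Let $\mathcal F$ be the $\sigma$-field generated by $V_1,\dots,V_{i-1}$.

*1. The conditional variance of $W_i$.* On linear functionals $\gamma(v)=c^\top v$, consider the seminorm $|\gamma|_*:=(n\,c^\top\Sigma^Kc)^{1/2}$. Put

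$$
a:=n\|B(V_1,V_2)\|_2,\qquad b:=|\ell+B(S_i,\cdot)|_*,\qquad N:=|B(S_i,\cdot)|_* .
$$

Here $a$ is deterministic, while $b$ and $N$ are $\mathcal F$-measurable, and $\mathbb EN^2=(i-1)a^2/n\le a^2$. Let $J:=1+N/a$. If $a=0$, then $N=0$ almost surely and we set $J:=1$. In both cases $\mathbb EJ^2\le4$.

By orthogonality, $1\le\operatorname{Var}F_K(Z)\le|\ell|_*^2+a^2$. The triangle inequality then gives

$$
1\le a+|\ell|_*\le a+b+N\le J(a+b).
$$

Given $\mathcal F$, the variable $W_i$ equals a constant plus

$$
\sum_{j>i}\big(\ell(Z_j)+B(S_i,Z_j)\big)+\sum_{i<j<j'}B(Z_j,Z_{j'}),
$$

a sum of uncorrelated terms. Since $\binom m2\ge m^2/4$,

$$
\operatorname{Var}(W_i\mid\mathcal F)=\frac mn\,b^2+\binom m2\frac{a^2}{n^2}\ge\frac{m^2(a+b)^2}{8n^2}\ge\frac{m^2}{8n^2J^2}. \tag{10}
$$

*2. A Gaussian weight.* Write $(Z_j)_{j>i}$ as a linear image of a standard Gaussian vector $\eta$, and let $\xi$ be any linear function of $\eta$ with variance one. We claim that

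$$
\mathbb E[w_i\mid\mathcal F]\le\mathbb E[w_ie^{\xi^2/4}\mid\mathcal F]\le C\epsilon J^{1/2}. \tag{11}
$$

After a rotation, $\xi=\eta_1$. For bounded measurable $\Phi$, a change of variable gives

$$
\mathbb E[e^{\eta_1^2/4}\Phi(\eta)]=\sqrt2\,\mathbb E\,\Phi(\sqrt2\eta_1,\eta_2,\dots).
$$

A polynomial $\eta^\top M\eta+c^\top\eta+c_0$ with $M$ symmetric has variance $2\sum_{k,l}M_{kl}^2+\sum_kc_k^2$. Replacing $\eta_1$ by $\sqrt2\eta_1$ cannot decrease this. Lemma 5 and (10) now give (11). In particular, $\mathbb Ew_i\le C\epsilon$.

*3. The weighted moment.* If $\theta(V_1)=0$ almost surely, both sides of the required inequality vanish. Otherwise scale $\theta$ so that $\|\theta(V_1)\|_\nu=n^{-1/2}$. Then $\theta(G_i)=s\xi$ for some $s\in[0,1]$ and some $\xi$ as above. Since $|\xi|^\nu\le Ce^{\xi^2/4}$, (11) gives

$$
\mathbb E[w_i|\theta(G_i)|^\nu]\le C\epsilon .
$$

For $j<i$ put $Y_j:=\theta(V_j)$, so that $\sum_j\mathbb EY_j^2\le1$ and $\sum_j\mathbb E|Y_j|^\nu\le n^{1-\nu/2}$. Split $\theta(S_i)=Y'+Y''$, where $Y'$ and $Y''$ are the centred versions of $\sum_jY_j\mathbf 1\{|Y_j|\le1\}$ and $\sum_jY_j\mathbf 1\{|Y_j|>1\}$.

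The summands of $Y'$ are independent, centred and bounded by $2$, with total variance at most $1$. Expanding the fourth power gives $\mathbb E(Y')^4\le7$. As $Y'$ is $\mathcal F$-measurable and $4\nu/3\le4$, (11) and Hölder's inequality give

$$
\mathbb E[w_i|Y'|^\nu]\le C\epsilon\,\mathbb E[J^{1/2}|Y'|^\nu]\le C\epsilon\,(\mathbb EJ^2)^{1/4}\big(\mathbb E|Y'|^{4\nu/3}\big)^{3/4}\le C\epsilon .
$$

The summands of $Y''$ have total variance at most $n^{1-\nu/2}\le1$, and their $\nu$-th absolute moments sum to at most $8n^{1-\nu/2}$. By $w_i\le1$, Corollary 4(ii) and (9),

$$
\mathbb E[w_i|Y''|^\nu]\le26\,n^{1-\nu/2}\le26\,\epsilon .
$$

Since $|\theta(S_i+G_i)|^\nu\le9(|\theta(G_i)|^\nu+|Y'|^\nu+|Y''|^\nu)$, these three bounds prove the lemma. ∎
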